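\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}

\newcommand{\T}{\textnormal{T}}
\newcommand{\HH}{\textnormal{H}}
\newcommand{\Ext}{\textnormal{Ext}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\cores}{\textnormal{cor}}
\newcommand{\res}{\textnormal{res}}
\newcommand{\pr}{\textnormal{pr}}
\newcommand{\val}{\textnormal{val}}
\newcommand{\Ad}{\textnormal{Ad}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
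\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{Finite generation of derived Hecke algebras in natural characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C08 (primary), 20J06, 22E50 (secondary)}

\begin{abstract}
Let $G$ be a split connected reductive group over a finite extension $F$ of $\mathbb{Q}_p$, with $p \geq 5$. We determine when the mod-$p$ pro-$p$-Iwahori--Hecke Ext-algebra of Ollivier--Schneider is finitely generated: apart from tori, this happens exactly when $F$ is unramified and all simple factors of $G$ have rank one. We also show that (1) the mod-$p$ derived spherical Hecke algebra is finitely generated only for tori; and (2) the Ext-algebra at principal congruence level $p^r$ is always finitely generated. The main tool is a two-sided comparison, resembling Kozio\l's, between pro-$p$-Iwahori cohomology of $G$ and of a Levi subgroup.
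\end{abstract}

\maketitle

\section{Introduction}

Hecke algebras are useful in the representation theory of $p$-adic groups largely because they can be described by finitely many operators. In characteristic $p$, invariants under a pro-$p$ group are no longer exact, and one has to adjoin Hecke operators of positive cohomological degree. This article asks whether finitely many operators still suffice.

Let $F$ be a finite extension of $\bbQ_p$, let $G$ be the group of $F$-points of a split connected reductive group $\bG$, and let $C$ be a field of characteristic $p$. To a compact open subgroup $K'$ of $G$ we attach the derived Hecke algebra
$$E^*(K') := \Ext^*_G\big(C[G/K'], C[G/K']\big),$$
computed in the category of smooth representations. The most studied case is that of a pro-$p$-Iwahori subgroup $I_1$. When $I_1$ is torsion-free, Schneider \cite{schneider} identifies the derived category of smooth $G$-representations with that of a differential graded algebra, whose cohomology is $E^*(I_1)$ (up to passing to the opposite algebra). In degree $0$ one finds the pro-$p$-Iwahori--Hecke algebra $\cH$, which is finitely generated by work of Vign\'eras \cite{vigneras}.

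Ollivier and Schneider described the product and a duality on $E^*(I_1)$ in \cite{os1}, and analyzed the case of $\SL_2(\bbQ_p)$ in \cite{os2}. Bodon \cite{bodon} then proved that $E^*(I_1)$ is finitely generated for $\SL_2$, $\textnormal{GL}_2$ and $\textnormal{PGL}_2$ over an unramified extension of $\bbQ_p$, $p \geq 5$, and that for $\SL_2(\bbQ_p)$ it is generated in degrees $0$ and $1$ and finitely presented. To our knowledge, the question of finite generation has remained open over ramified fields, and for all simple groups of rank at least two. We answer it as follows. Fix a hyperspecial subgroup $K$ containing $I_1$.

\begin{thm}\label{thmA}
Suppose $p \geq 5$ and $\bG$ is not a torus. Then the $C$-algebra $E^*(I_1)$ is finitely generated if and only if $F/\bbQ_p$ is unramified and every irreducible component of the root system of $\bG$ has rank one.

In all other cases, the $\cH$-bimodule $E^2(I_1)/E^1(I_1)E^1(I_1)$ is not finitely generated, and $E^*(K')$ fails to be finitely generated for every group $I_1 \subset K' \subset K$.
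\end{thm}

Thus finite generation already fails for $\textnormal{GL}_3(\bbQ_p)$, however large $p$ is. The assumption $p \geq 5$ loses none of the cases in which $I_1$ is torsion-free: if $\bG$ is not a torus, then $K$ contains $\SL_2(\bbZ)$ or $\textnormal{PSL}_2(\bbZ)$, and hence elements of orders $2$ and $3$.

The answer depends on the level. The algebra $E^*(K)$ is the version at $p$ of Venkatesh's derived Hecke algebra \cite{venkatesh}, and was investigated by Ronchetti \cite{ronchetti}. In the other direction, we let $K_r \subset K$ denote the kernel of reduction modulo $p^r$.

\begin{thm}\label{thmB}
Suppose $p \geq 5$.
\begin{enumerate}[(a)]
\item The algebra $E^*(K)$ is finitely generated if and only if $\bG$ is a torus.
\item For every $r \geq 1$, the algebra $E^*(K_r)$ is finitely generated, by elements of degrees $0$ and $1$.
\end{enumerate}
\end{thm}

\vspace{10pt}

Our method has a parallel in the article \cite{koziol} of Kozio\l. For a parabolic subgroup $P = M \ltimes N$, he uses the Hecke action of a contracting central element $z \in M$ to relate the cohomology of $I_1$ to that of $I_{M,1} := I_1 \cap M$. The coefficients on the side of $M$ are derived ordinary parts, obtained from the cohomology of a compact open subgroup of a unipotent radical by inverting $z$. The algebra $E^*(I_1)$ involves two conjugates of $I_1$ at once. In Section \ref{sec:levi} we separate them by a large power of $z$, but do not invert $z$. Both unipotent radicals then contribute. We write $N_0$ and $N_0^-$ for their groups of integral points, and $e$ for the ramification index of $F$.

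\begin{thm}\label{thmC}
Suppose $p \geq 5$, and let $z$ be as in Subsection \ref{prelim}. Set
$$\Gamma_n := N_0^-\cdot I_{M,1}\cdot z^nN_0z^{-n}, \qquad \Gamma_\infty := (N_0^- \times N_0) \rtimes I_{M,1}.$$
Then $\Gamma_n$ is the intersection of two conjugates of $I_1$, and $\HH^s(\Gamma_n, C) \cong \HH^s(\Gamma_\infty, C)$ for $n \geq e(2s + 2)$. In this range, the corresponding summand of $E^s(I_1)$ is therefore computed by the $E_2$ spectral sequence
$$\HH^i\big(I_{M,1}, \HH^j(N_0^- \times N_0, C)\big) \Longrightarrow \HH^{i + j}(\Gamma_\infty, C).$$
\end{thm}

The obstruction to finite generation lies in the term with $(i,j) = (0,2)$, and is given by the Killing form between $N_0$ and $N_0^-$. In the negative cases of Theorem \ref{thmA}, we may choose $P$ so that this pairing is not a sum of products of $I_{M,1}$-invariant characters. Multiplication in $E^*(I_1)$ involves corestrictions from arbitrarily small subgroups as well as cup products, and the main point of Section \ref{sec:indec} is to find a linear form which detects the Killing form and annihilates all of these.

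In Section \ref{sec:duality} we treat the spherical algebra in the remaining rank one cases. Here we use the second ingredient of \cite{koziol}, namely that Poincar\'e duality exchanges restriction and corestriction. Section \ref{sec:examples} contains the cases in which finite generation holds. None of the conjectures formulated in \cite{koziol} are needed.

\vspace{10pt}

\section{Notation}

\subsection{Basic notation}

We assume $p \geq 5$ throughout. Let $\cO$ be the ring of integers of $F$, $\varpi$ a uniformizer, $\val$ the valuation with $\val(\varpi) = 1$, and $k_F$ the residue field, of order $q = p^f$. Thus $e = \val(p)$; if $e = 1$ we take $\varpi = p$.

We view $\bG$ as a split reductive group over $\cO$, with Lie algebra $\fg_0$. For an $\cO$-group $\bH$ we write $H := \bH(F)$ and $H_0 := \bH(\cO)$. Fix a split maximal torus $\bT$ and a Borel subgroup $\bB = \bT \ltimes \bU$, with roots $\Phi$ and simple roots $\Delta$. We take $K := G_0$, and let $I_1$ be the preimage of $\bU(k_F)$ in $K$. It is a Sylow pro-$p$ subgroup of $K$. Put $T_1 := I_1 \cap T$. Since $p$ is odd, we have $\gamma(T_1) = 1 + \varpi\cO$ for all $\gamma \in \Phi$.

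We choose a Chevalley system $u_\gamma: \mathbf{G}_a \longrightarrow \bU_\gamma$, with tangent vectors $X_\gamma \in \fg_0$. For non-proportional roots $\gamma, \delta$ we have the commutator formula
\begin{equation}\label{chevalley}
[u_\gamma(s), u_\delta(t)] = \prod_{i,j \geq 1} u_{i\gamma + j\delta}(c_{ij}s^it^j), \qquad c_{ij} \in \bbZ.
\end{equation}
Here $i\gamma + j\delta$ can be a root only if $i \leq 3$. If $\gamma + \delta \in \Phi$, then $c_{11} = \pm(m + 1)$, where $m \leq 2$ is maximal with $\delta - m\gamma \in \Phi$. In particular $c_{11} \in \cO^\times$.

\vspace{5pt}

\subsection{Cohomology}

For a profinite group $\Gamma$ we abbreviate $\HH^i(\Gamma) := \HH^i(\Gamma, C)$. A \emph{character} will mean a continuous homomorphism to the additive group of $C$.

\subsubsection{Uniform groups}\label{uniform}

All uniform pro-$p$ groups below are matrix groups $R = \exp(\fr)$, where $\fr$ is a $\bbZ_p$-Lie lattice with $[\fr,\fr] \subset p\fr$ which is conjugate into $p\textnormal{Mat}(\cO)$ (see \cite[Chs. 4, 9]{ddms}). The $p$-th powers in $R$ form the uniform group $R^p = \exp(p\fr)$, and $R/R^p \cong \fr/p\fr$. The intersection of two such subgroups of a matrix group is again uniform, with lattice $\fr \cap \fr'$. The basic example is the kernel of $\bH(\cO) \longrightarrow \bH(\cO/p^r)$ for $\bH$ smooth affine and $r \geq 1$; its lattice is $p^r\textnormal{Lie}(\bH)$.

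By a theorem of Lazard (\cite[\S V.2.2]{lazard}, \cite[Thm. 5.1.5]{sw}), the cup product gives an isomorphism
\begin{equation}\label{lazard}
\HH^*(R) \cong {\bigwedge}^* \Hom(R/R^p, C)
\end{equation}
for $R$ uniform. In particular, the restriction $\HH^j(R) \longrightarrow \HH^j(R^p)$ is zero for $j > 0$.

\subsubsection{Commuting pairs}

Suppose $\theta \in \HH^2(\Gamma)$ is represented by a cocycle $\varphi$, and $x, y \in \Gamma$ commute. We set
$$\theta[x,y] := \varphi(x,y) - \varphi(y,x).$$
This is the commutator of lifts of $x$ and $y$ to the central extension defined by $\theta$. Hence it is compatible with pullback, invariant under simultaneous conjugation, and biadditive when $x$ and $y$ range over two subgroups which centralize each other. For characters $\chi, \chi'$ we have
\begin{equation}\label{cup}
(\chi \smile \chi')[x,y] = \chi(x)\chi'(y) - \chi(y)\chi'(x).
\end{equation}
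If $J$ is an open normal subgroup of index $p$ containing $x$ and $y$, and $g \in \Gamma \smallsetminus J$, then Mackey's formula gives
\begin{equation}\label{mackey}
(\cores_J^\Gamma\theta)[x,y] = \sum_{i = 0}^{p - 1}\theta[g^ixg^{-i}, g^iyg^{-i}], \qquad \theta \in \HH^2(J).
\end{equation}

\vspace{5pt}

\subsection{Hecke algebras}\label{hecke}

Let $K'$ be a compact open subgroup of $G$, and put $\cX := G/K'$. For $a,b \in \cX$ we let $G_{a,b}$ denote their common stabilizer, and let $\iota_a: C \longrightarrow C[\cX]$ and $\pr_b: C[\cX] \longrightarrow C$ denote the coordinate inclusion and projection. An element $h \in E^s(K')$ has matrix coefficients
$$h(a,b) := \pr_b \circ h|_{G_{a,b}} \circ \iota_a \in \HH^s(G_{a,b}).$$
By Frobenius reciprocity and Shapiro's lemma, this identifies $E^s(K')$ with the space of $G$-equivariant families $(h(a,b))_{a,b}$ supported on finitely many $G$-orbits in $\cX \times \cX$. We index these orbits by double cosets, and let $\T_g \in E^0(K')$ be the characteristic function of $K'gK'$.

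The following product formula is well known (cf. \cite[\S 2]{venkatesh}, \cite[\S 5]{os1}). Sign conventions will play no role.

\begin{lemma}\label{product}
Let $\Gamma$ be a profinite group with a continuous homomorphism to $G_{a,b}$. For $h,h' \in E^*(K')$ we have
$$(h'h)(a,b)|_\Gamma = \sum_{c \in \Gamma\backslash\cX}\cores_{\Gamma_c}^\Gamma\big(h'(c,b)|_{\Gamma_c} \smile h(a,c)|_{\Gamma_c}\big),$$
where $\Gamma_c$ is the stabilizer of $c$ in $\Gamma$.
\end{lemma}

\begin{proof}
The $\Gamma$-representation $C[\cX]$ is the direct sum of the spaces $C[\Gamma c]$, and $h \circ \iota_a$ has only finitely many nonzero components. The projector onto $C[\Gamma c]$ equals $\cores_{\Gamma_c}^\Gamma(\iota_c \circ \pr_c)$. We insert these projectors between $h'$ and $h$, and apply the projection formula.
\end{proof}

Suppose $I_1 \subset K' \subset K$. Since $[K : I_1]$ is prime to $p$, averaging splits the surjections $C[G/I_1] \longrightarrow C[G/K'] \longrightarrow C[G/K]$. We obtain non-unital embeddings of algebras
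\begin{equation}\label{corners}
E^*(K) \subset E^*(K') \subset E^*(I_1).
\end{equation}
The image of $h \in E^*(K)$ takes at $(gI_1, g'I_1)$ the value $[K : I_1]^{-1}\res\big(h(gK, g'K)\big)$.

\vspace{10pt}

\section{Passing to a Levi subgroup}\label{sec:levi}

\subsection{Preliminaries}\label{prelim}

Let $\bP = \bM \ltimes \bN$ be a standard parabolic subgroup, with opposite $\bP^- = \bM \ltimes \bN^-$. Choose a cocharacter $\lambda$ of $\bT$ which is orthogonal to the roots of $\bM$ and pairs positively with those of $\bN$, and put $z := \lambda(\varpi)$. For $n \geq 1$ we have the Iwahori decomposition
$$Q_n := K \cap z^nKz^{-n} = N_0^-\cdot M_0\cdot z^nN_0z^{-n}.$$
We compare this group with $Q_\infty := \bQ(\cO)$, where
$$\bQ := \bP^- \times_{\bM} \bP = (\bN^- \times \bN) \rtimes \bM.$$
(This degeneration is familiar from the geometric approach to second adjointness in \cite{bk}.) There is a bijection
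$$\kappa_n: Q_\infty \longrightarrow Q_n, \qquad ymx \longmapsto ym(z^nxz^{-n}) \qquad (y \in N_0^-,~ m \in M_0,~ x \in N_0).$$
For $r \geq 1$ we define
$$R_{n,r} := K_r \cap z^nK_rz^{-n}, \qquad R_{\infty,r} := \ker\big(\bQ(\cO) \longrightarrow \bQ(\cO/p^r)\big).$$
By Subsubsection \ref{uniform}, for $1 \leq n \leq \infty$ these are uniform open normal subgroups of $Q_n$, and $R_{n,r + 1} = R_{n,r}^p$.

\begin{lemma}\label{quotients}
If $n \geq er$, then $\kappa_n$ induces an isomorphism of groups $Q_\infty/R_{\infty,r} \cong Q_n/R_{n,r}$.
\end{lemma}

\begin{proof}
The homomorphism $Q_n \longrightarrow K/K_r \times K/K_r$ given by $g \longmapsto (g, z^{-n}gz^n)$ has kernel $R_{n,r}$. Since $n \geq er$, the groups $z^nN_0z^{-n}$ and $z^{-n}N_0^-z^n$ lie in $K_r$. The homomorphism therefore sends $\kappa_n(ymx)$ to $(ym, mx)$, which is the image of $ymx$ in $(\bP^- \times_{\bM} \bP)(\cO/p^r)$.
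\end{proof}

\vspace{5pt}

\subsection{Comparison}

We next show that a finite quotient, of level independent of $n$, determines the cohomology in any given degree.

\begin{lemma}\label{finitelevel}
Let $1 \leq n \leq \infty$, write $R_r := R_{n,r}$, and let $J$ be a subgroup of $Q_n$ containing $R_2$.
\begin{enumerate}[(a)]
\item The inflation $\HH^s(J/R_{s + 2}) \longrightarrow \HH^s(J)$ is surjective.
\item Let $r \geq 2$. A class in $\HH^s(J/R_r)$ which inflates to zero on $J$ already inflates to zero on $J/R_{r + s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an injective resolution $C \longrightarrow A^\bullet$ of smooth $J$-representations, and let $B_r^\bullet$ be the quotient of the complex $(A^\bullet)^{R_r}$ by $C$. Write $\bbH^s_r$ for the hypercohomology of $J/R_r$ with coefficients in $B_r^\bullet$. The terms of $(A^\bullet)^{R_r}$ are injective $J/R_r$-representations, so we have exact sequences
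$$\bbH_r^{s - 1} \longrightarrow \HH^s(J/R_r) \longrightarrow \HH^s(J) \longrightarrow \bbH_r^s,$$
compatible with increasing $r$.

The spectral sequence converging to $\bbH_r^{i + j}$ has $E_2^{i,j} = \HH^i(J/R_r, \HH^j(R_r))$ for $j \geq 1$, and $E_2^{i,j} = 0$ otherwise. By \eqref{lazard}, the transition map from $r$ to $r + 1$ is zero on the $E_2$ page, and hence raises the filtration on the abutment. The filtration on $\bbH_r^s$ has at most $s$ nonzero graded pieces. Consequently the maps $\bbH_r^s \longrightarrow \bbH_{r + s}^s$ and $\bbH_r^{s - 1} \longrightarrow \bbH_{r + s}^{s - 1}$ vanish. The first vanishing, with $r = 2$, gives (a), and the second gives (b).
\end{proof}

Let $J_\infty$ be a subgroup of $Q_\infty$ containing $R_{\infty,2}$. For $n \geq 2e$, the set $J_n := \kappa_n(J_\infty)$ is a subgroup of $Q_n$. For $r \geq 2$ and $n \geq er$, the groups $J_n$ and $J_\infty$ have the common quotient $J_\infty/R_{\infty,r}$, by Lemma \ref{quotients}.

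\begin{propn}\label{theta}
For $n \geq e(2s + 2)$ there is an isomorphism
$$\Theta_n: \HH^s(J_n) \stackrel{\sim}{\longrightarrow} \HH^s(J_\infty)$$
with the following properties.
\begin{enumerate}[(a)]
\item Suppose $r \geq s + 2$ and $n \geq e(r + s)$. For $\overline{\theta} \in \HH^s(J_\infty/R_{\infty,r})$, the map $\Theta_n$ sends the inflation of $\overline{\theta}$ to $J_n$ to its inflation to $J_\infty$.
\item The maps $\Theta_n$ commute with restriction and corestriction as $J_\infty$ varies.
\end{enumerate}
\end{propn}

\begin{proof}
Lemma \ref{finitelevel} identifies both sides with the image of
$$\HH^s(J_\infty/R_{\infty,s + 2}) \longrightarrow \HH^s(J_\infty/R_{\infty,2s + 2}),$$
and this defines $\Theta_n$. For (a), choose a class $\overline{\theta}{}'$ of level $s + 2$ with the same inflation to $J_n$ as $\overline{\theta}$. The two classes agree at level $r + s$, and hence on $J_\infty$. Part (b) holds because inflation along a fixed normal subgroup commutes with restriction and corestriction between subgroups containing it.
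\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The preimage in $K$ of $\bN^-(k_F)(\bU \cap \bM)(k_F)$ is a Sylow pro-$p$ subgroup, and therefore has the form $k_0I_1k_0^{-1}$ with $k_0 \in K$. Reducing $g$ and $z^{-n}gz^n$ modulo $\varpi$ for $g \in Q_n$, we find
\begin{equation}\label{gamman}
\Gamma_n = \kappa_n(\Gamma_\infty) = k_0I_1k_0^{-1} \cap z^nI_1z^{-n}.
\end{equation}
The remaining assertions follow from Proposition \ref{theta} and the Hochschild--Serre spectral sequence for $\Gamma_\infty$.
\end{proof}

\vspace{10pt}

\section{Indecomposable classes}\label{sec:indec}

In this section we prove the negative part of Theorem \ref{thmA}. We are thus in one of two cases, and we choose $\bP$ and two roots $\beta, \beta'$ of $\bN$ accordingly.
\begin{itemize}
\item[(R)] We have $e \geq 2$ and $\Phi \neq \emptyset$. We take $\bM := \bT$, choose $\beta \in \Delta$, and set $\beta' := \beta$.
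\item[(U)] We have $e = 1$, and $\Phi$ has an irreducible component of rank at least two. We choose a simple root $\alpha$ of maximal length in this component, and a simple root $\beta$ adjacent to it, so that $\langle\beta,\alpha^\vee\rangle = -1$. We let $\bM$ be the Levi subgroup with roots $\pm\alpha$, and set $\beta' := \beta + \alpha$.
\end{itemize}

\vspace{5pt}

\subsection{The limit group}

Define
$$x := u_\beta(1), \qquad x' := u_{\beta'}(\varpi^{e - 1}), \qquad y := u_{-\beta'}(1), \qquad y' := u_{-\beta}(\varpi^{e - 1}).$$
We have $x, x' \in N_0$ and $y, y' \in N_0^-$. Since $N_0$ and $N_0^-$ commute in $\Gamma_\infty$, we obtain a linear form
$$\ell: \HH^2(\Gamma_\infty) \longrightarrow C, \qquad \ell(\theta) := \theta[x,y'].$$
Its usefulness comes from having a second expression.

\begin{lemma}\label{twoways}
The elements $x'$ and $y'$ lie in the commutator subgroup of $\Gamma_\infty$, and $\ell(\theta) = \pm\theta[x',y]$.
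\end{lemma}

\begin{proof}
We claim that there exists $g \in I_{M,1}$ with
\begin{equation}\label{shear}
gxg^{-1} \equiv x(x')^{\pm 1} \bmod [N_0,N_0], \qquad g^{-1}yg \equiv y(y')^{\pm 1} \bmod [N_0^-,N_0^-].
\end{equation}
In case (R), we take $g \in T_1$ with $\beta(g) = 1 + \varpi^{e - 1}$.

In case (U), we take $g = u_\alpha(1)$. Neither $\beta - \alpha$ nor $-\beta' - \alpha$ is a root, so the relevant constants $c_{11}$ in \eqref{chevalley} are $\pm 1$. Any further factors belong to groups $u_{\pm\gamma}(\cO)$, where $\gamma$ is a root among
$$2\alpha + 3\beta = \beta' + (\alpha + 2\beta), \qquad \alpha + 3\beta = \beta + (\alpha + 2\beta), \qquad \alpha + 2\beta = \beta + \beta'.$$
Applying \eqref{chevalley} to these decompositions in the order listed, and using $c_{11} \in \cO^\times$, we see that $u_\gamma(\cO) \subset [N_0,N_0]$ and $u_{-\gamma}(\cO) \subset [N_0^-,N_0^-]$. This proves the claim.

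The first assertion follows from \eqref{shear}. The second follows by expanding the identity $\theta[gxg^{-1},y] = \theta[x,g^{-1}yg]$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\psi: \Gamma_\infty \longrightarrow \bbF_p$ be a nonzero character with kernel $J$, and suppose $\psi(x) = 0$ or $\psi(y) = 0$. Then $\ell$ vanishes on the image of $\cores_J^{\Gamma_\infty}$.
\end{lemma}

\begin{proof}
By Lemma \ref{twoways}, one of the pairs $(x,y')$, $(x',y)$ consists of elements of $J$. Call it $(x_0,y_0)$, so that $x_0 \in U_\delta$ and $y_0 \in U_{-\delta}$ for some $\delta \in \{\beta,\beta'\}$. Let $\theta \in \HH^2(J)$. By Lemma \ref{twoways} and \eqref{mackey}, it suffices to find $g \in \Gamma_\infty \smallsetminus J$ for which
$$\Sigma := \sum_{i = 0}^{p - 1}\theta[g^ix_0g^{-i}, g^iy_0g^{-i}]$$
vanishes. Let $A$ and $A^-$ be the maximal elementary abelian quotients of $N_0 \cap J$ and $N_0^- \cap J$. The group $\Gamma_\infty$ acts on both by conjugation, and $\theta[-,-]$ is a $J$-invariant biadditive map on $A \times A^-$.

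Suppose first that we can choose $g \notin J$ in a root subgroup $U_\gamma$. Then $g$ commutes with one of $x_0, y_0$. This is clear if $\gamma$ is a root of $\bN$ or $\bN^-$. Otherwise we are in case (U) with $\gamma = \pm\alpha$. One of the roots $\pm\delta$ then makes an acute angle with the long root $\gamma$, and the corresponding root subgroups commute.

Let $v \in U_{\delta_0}$ be the other member of the pair $(x_0, y_0)$, chosen so that $\delta_0 \neq -\gamma$. We claim that $(g - 1)^4$ annihilates the class of $v$ in $A$ or $A^-$. This is clear if $\gamma = \delta_0$. If not, let $V_m$ be the group generated by the $U_{i\gamma + j\delta_0}$ with $i \geq m$ and $j \geq 1$. By \eqref{chevalley} we have $[g,V_m] \subset V_{m + 1}$, and the claim follows since $v \in V_0$ and $V_4 = 1$. Now
$$1 + g + \ldots + g^{p - 1} = (g - 1)^{p - 1}$$
as operators on $A$ and $A^-$. Since $p - 1 \geq 4$, we conclude that $\Sigma = 0$.

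Suppose next that $\psi$ vanishes on all root subgroups. Then $J$ contains $N_0$ and $N_0^-$, and we may choose $g \in T_1$. Put $t := \delta(g) \in 1 + \varpi\cO$ and $B(a,b) := \theta[u_\delta(a), u_{-\delta}(b)]$. This is a biadditive map on $\cO/p \times \cO/p$. We treat the case $(x_0,y_0) = (u_\delta(1), u_{-\delta}(\varpi^{e - 1}))$, the other being symmetric. The group $1 + \varpi\cO$ fixes $\varpi^{e - 1}$ modulo $p$, so
$$\Sigma = B\big(1 + t + \ldots + t^{p - 1}, \varpi^{e - 1}\big) = B\big((t - 1)^{p - 1}, \varpi^{e - 1}\big).$$
The subgroup $\delta(T_1 \cap J)$ has index at most $p$ in $1 + \varpi\cO$, and therefore contains an element $t'$ with $\val(t' - 1) \leq 2$. By $J$-invariance we have $B((t' - 1)a, \varpi^{e - 1}) = 0$ for all $a \in \cO$. Since $t' - 1$ divides $(t - 1)^{p - 1}$, we again obtain $\Sigma = 0$.
\end{proof}

\begin{lemma}\label{killing}
There is a class $\overline{\theta}_0 \in \HH^2(\bQ(\cO/p))$ whose pullback to $\Gamma_\infty$ is not annihilated by $\ell$.
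\end{lemma}

\begin{proof}
Put $V := \cO X_\beta + \cO X_{\beta'}$ and $V^- := \cO X_{-\beta} + \cO X_{-\beta'}$. These lattices are $M_0$-stable. The remaining root spaces span an $M$-stable subspace of $\textnormal{Lie}(N)$ which contains all commutators. Composing the logarithm with the projection therefore gives an $M_0$-equivariant homomorphism $\xi: N_0 \longrightarrow V$. We obtain $\eta: N_0^- \longrightarrow V^-$ in the same way. Let $Q_\infty$ act on $V$ and $V^-$ through $M_0$. We extend $\xi$ and $\eta$ to $1$-cocycles on $Q_\infty$ by
$$\xi(n^-nm) := \xi(n), \qquad \eta(n^-nm) := \eta(n^-) \qquad (n^- \in N_0^-,~ n \in N_0,~ m \in M_0).$$

Scale the Killing form so that $\langle X_\beta, X_{-\beta}\rangle = 1$. The roots $\beta$ and $\beta'$ are conjugate under the Weyl group, so $\langle X_{\beta'}, X_{-\beta'}\rangle = \pm 1$. We get an $M_0$-invariant pairing $V \times V^- \longrightarrow \cO$. Choose an additive map $\tau: \cO/p \longrightarrow \bbF_p$ with $\tau(\varpi^{e - 1}) \neq 0$. The cup product
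$$\varphi(g,g') := \tau\big(\langle\xi(g), g\cdot\eta(g')\rangle\big)$$
is a $2$-cocycle which factors through $\bQ(\cO/p)$. It satisfies $\varphi(x,y') = \tau(\varpi^{e - 1})$ and $\varphi(y',x) = 0$.
\end{proof}

\vspace{5pt}

\subsection{Fixed points}

We now study the action of $\Gamma_n$ on $\cX := G/I_1$. Note that $\kappa_n(y) = y$, and put $x_n := \kappa_n(x) = u_\beta(\varpi^{n\langle\beta,\lambda\rangle})$. The next lemma says that, from any fixed point, one of these two elements looks very small.

\begin{lemma}\label{deep}
Let $r \geq 1$. For all sufficiently large $n$, and all $g \in G$ with $\Gamma_n \subset gI_1g^{-1}$, the group $gK_rg^{-1}$ contains $x_n$ or $y$.
\end{lemma}

\begin{proof}
Fix a regular element $t_0 \in T_1 \subset \Gamma_n$. Using the Iwasawa decomposition, write $g = tuk$ with $t \in T$, $u \in U$ and $k \in K$. Since $g^{-1}t_0g \in K$, we have $u^{-1}t_0ut_0^{-1} \in U_0$. The map $u \longmapsto u^{-1}t_0ut_0^{-1}$ is a homeomorphism of $U$, by regularity of $t_0$. Hence $g \in t\Omega$ for a compact set $\Omega \subset G$ independent of $n$ and $g$.

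Choose $r'$ such that $K_{r'} \subset \omega K_r\omega^{-1}$ for all $\omega \in \Omega$. It is enough to show that one of
$$t^{-1}x_nt = u_\beta\big(\varpi^{n\langle\beta,\lambda\rangle}\beta(t)^{-1}\big), \qquad t^{-1}yt = u_{-\beta'}\big(\beta'(t)\big)$$
lies in $K_{r'}$. The valuations of the two arguments add up to at least $n + \val((\beta' - \beta)(t))$. In case (R) the second summand is zero. In case (U) it equals $\val(\alpha(t))$. This is bounded below independently of $n$ and $g$, because $u_{-\alpha}(\varpi) \in \Gamma_n$ implies that $u_{-\alpha}(\varpi\alpha(t))$ lies in the compact set $\Omega I_1\Omega^{-1}$. So one of the two valuations is at least $er'$ once $n$ is large.
\end{proof}

\begin{lemma}\label{wall}
Suppose $c \in \cX$ is not fixed by $\Gamma_n$. Then there exist $g \in G$ with $\Gamma_n \subset gI_1g^{-1}$, and a character $\psi: gI_1g^{-1} \longrightarrow \bbF_p$, which is nonzero on $\Gamma_n$ and vanishes on the stabilizer of $c$ in $\Gamma_n$.
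\end{lemma}

\begin{proof}
Each chamber $D$ of the semisimple Bruhat--Tits building has a pro-$p$-Iwahori subgroup $I_{1,D}$, conjugate to $I_1$. The group $\Gamma_n$ is pro-$p$ and lies in a parahoric subgroup. Hence it preserves types, and its stabilizer of $D$ is $\Gamma_n \cap I_{1,D}$.

Choose a minimal gallery from a chamber fixed by $\Gamma_n$ to the chamber underlying $c$. The stabilizer of $c$ in $\Gamma_n$ fixes both ends, and therefore the entire gallery. There are consecutive chambers $D, D'$ in the gallery such that $\Gamma_n$ fixes $D$ but not $D'$. The group $I_{1,D}$ acts on the $q$ chambers other than $D$ which contain the common panel through a quotient isomorphic to $k_F$, and this quotient acts simply transitively. The resulting homomorphism $I_{1,D} \longrightarrow k_F$ is nonzero on $\Gamma_n$ and zero on the stabilizer of $c$ in $\Gamma_n$. We compose it with a suitable linear form $k_F \longrightarrow \bbF_p$.
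\end{proof}

\vspace{5pt}

\subsection{Infinite generation}

Write $E^* := E^*(I_1)$. By \eqref{gamman}, the group $\Gamma_n$ is the stabilizer of the pair $(k_0I_1, z^nI_1)$. For $n \geq 6e$ we may therefore define
$$\ell_n: E^2 \longrightarrow C, \qquad \ell_n(h) := \ell\big(\Theta_n(h(k_0I_1, z^nI_1))\big).$$

\begin{propn}\label{vanishing}
Let $S$ be a finite subset of $E^2$. For all sufficiently large $n$, the form $\ell_n$ vanishes on $E^1E^1 + E^0SE^0$.
\end{propn}

\begin{proof}
Up to the action of $G$, the elements of $S$ have finitely many nonzero matrix coefficients. We may thus choose $r \geq 2$ with the following property: whenever $h \in S$ and $h(c,c') \neq 0$ with $c = gI_1$, the group $gK_rg^{-1}$ lies in $G_{c,c'}$, and $h(c,c')$ is inflated from $G_{c,c'}/gK_rg^{-1}$. Choose $r' \geq 4$ such that $p^{r' - 1}$ annihilates $I_1/K_r$. We take $n \geq e(r' + 2)$ large enough that Lemma \ref{deep} holds for $r$.

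Apply Lemma \ref{product} once to a product in $E^1E^1$, or twice to a product in $E^0SE^0$. Its value at $(k_0I_1, z^nI_1)$ is a sum of multiples of classes $\theta \in \HH^2(\Gamma_n)$ of three kinds. We check that $\ell(\Theta_n(\theta)) = 0$ for each.

(i) \emph{The class $\theta$ is a corestriction from a subgroup which fixes a point of $\cX$ not fixed by $\Gamma_n$.} Let $g$ and $\psi$ be as in Lemma \ref{wall}. By transitivity, $\theta$ is a corestriction from $\Gamma_n \cap \ker(\psi)$. Every character of $I_1$ vanishes on $K_2 = K_1^p$, so Lemma \ref{deep} gives $\psi(x_n) = 0$ or $\psi(y) = 0$. Moreover $\psi$ vanishes on $R_{n,2} = R_{n,1}^p$. Hence $\psi \circ \kappa_n$ is a nonzero character of $\Gamma_\infty$ which kills $x$ or $y$. We conclude by Proposition \ref{theta}(b) and Lemma \ref{transfer}.

(ii) \emph{The class $\theta$ is a cup product of two characters of $\Gamma_n$.} Both characters vanish on $R_{n,2}$. By Proposition \ref{theta}(a), $\Theta_n(\theta)$ is a cup product of two characters of $\Gamma_\infty$. These vanish on $y'$ by Lemma \ref{twoways}, and we conclude by \eqref{cup}.

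(iii) \emph{The class $\theta$ is the restriction of $h(c,c')$, where $h \in S$ and $\Gamma_n$ fixes $c = gI_1$ and $c'$.} Then $\theta$ is inflated from $\Gamma_n/\Gamma'$, where $\Gamma' := \Gamma_n \cap gK_rg^{-1}$. The elements of $R_{n,r'}$ are $p^{r' - 1}$-th powers of elements of $R_{n,1} \subset gI_1g^{-1}$, so $R_{n,r'} \subset \Gamma'$. By Lemma \ref{deep}, the group $\Gamma'$ also contains $x_n$ or $y$. Proposition \ref{theta}(a) now shows that $\Theta_n(\theta)$ is inflated from a quotient of $\Gamma_\infty$ in which $x$ or $y$ is trivial. In the first case $\ell(\Theta_n(\theta)) = 0$ by definition, and in the second case by Lemma \ref{twoways}.
\end{proof}

\begin{cor}\label{negative}
In cases \textnormal{(R)} and \textnormal{(U)}, the $\cH$-bimodule $E^2/E^1E^1$ is not finitely generated, and no finitely generated subalgebra of $E^*$ contains $E^2(K)$. In particular, $E^*(K')$ is not finitely generated for any $I_1 \subset K' \subset K$.
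\end{cor}

\begin{proof}
For $n \geq 6e$, inflate the class $\overline{\theta}_0$ of Lemma \ref{killing} to $Q_n$, using Lemma \ref{quotients}. Since $Q_n$ is the stabilizer of $(K, z^nK)$, this defines an element $h_n \in E^2(K)$. View it in $E^2$ by means of \eqref{corners}. Proposition \ref{theta}(a) gives $\ell_n(h_n) \neq 0$.

By Proposition \ref{vanishing}, $E^2(K)$ is therefore not contained in $E^1E^1 + E^0SE^0$ for any finite set $S \subset E^2$. This proves the first assertion. A finitely generated subalgebra is contained in one with finitely many homogeneous generators, and the degree $2$ part of the latter lies in such a subspace. This proves the second assertion, and the last follows from \eqref{corners}.
\end{proof}

\vspace{10pt}

\section{Duality}\label{sec:duality}

In this section we assume that $e = 1$, that $\Phi \neq \emptyset$, and that all irreducible components of $\Phi$ have rank one. We show that $E^*(K)$ is still not finitely generated. The class of the Killing form is now a sum of cup products on $\Gamma_n$, so a different argument is required.

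\vspace{5pt}

\subsection{Preparation}

\subsubsection{}

For $R$ uniform, \eqref{lazard} identifies $\HH^2(R)$ with the space of alternating $C$-valued forms on $R/R^p$, functorially in $R$. We say that an element of $R$ lies in the \emph{radical} of a class if its image in $R/R^p$ does.

\begin{lemma}\label{radical}
Let $R' \subset R$ be an open inclusion of uniform groups, and let $\theta \in \HH^2(R')$. If $w \in R'$ lies in the radical of $\theta$, then it lies in the radical of $\cores_{R'}^R\theta$.
\end{lemma}

\begin{proof}
Choose a basis $Y_1, \ldots, Y_d$ of $\fr$ such that the elements $p^{a_i}Y_i$ form a basis of $\fr'$. Let $\epsilon_i \in \HH^1(R)$ and $\epsilon_i' \in \HH^1(R')$ be the dual bases, and write $\epsilon_S, \epsilon_S'$ for their ordered products over $S \subset \{1,\ldots,d\}$. We have $\res(\epsilon_i) = \epsilon_i'$ if $a_i = 0$, and $\res(\epsilon_i) = 0$ otherwise. Define $\mu \in C$ by $\cores(\epsilon_1'\cdots\epsilon_d') = \mu\epsilon_1\cdots\epsilon_d$.

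The cup product pairing into $\HH^d(R)$ is perfect, and we have $\cores(\epsilon_S') \smile \omega = \cores(\epsilon_S' \smile \res(\omega))$ for all $\omega$. Therefore $\cores(\epsilon_S') = \mu\epsilon_S$ if $a_i = 0$ for all $i \notin S$, and $\cores(\epsilon_S') = 0$ otherwise. In degree $2$, this says that
$$(\cores\,\theta)(Y \wedge Y') = \mu\,\theta\big([R:R']\cdot Y \wedge Y'\big) \qquad (Y, Y' \in \fr),$$
where we note that $[R:R']\bigwedge^2\fr \subset \bigwedge^2\fr'$. Take $Y' = \log(w) \in \fr'$. Since $[R:R']Y \in \fr'$, the right-hand side vanishes.
\end{proof}

\subsubsection{}\label{tree}

Put $G' := \SL_2(F)$. For vertices $v, v'$ of its tree, we let $d(v,v')$ denote their distance, and $G'(v)$, $G'(v,v')$ the stabilizers. Suppose $d(v,v') \geq 2$. Then $G'(v,v')$ has a normal Sylow pro-$p$ subgroup $\Gamma(v,v')$, with quotient $k_F^\times$. It is conjugate under $\textnormal{GL}_2(F)$ to
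\begin{equation}\label{segment}
G' \cap \begin{pmatrix} 1 + p\cO & p^i\cO \\ p^k\cO & 1 + p\cO\end{pmatrix} \qquad \textnormal{for any}~ i,k \geq 0 ~\textnormal{with}~ i + k = d(v,v').
\end{equation}
This is an intersection of two conjugates of the first congruence subgroup, and so is uniform.

An apartment through $v$ and $v'$ gives a decomposition
$$\Gamma(v,v')/\Gamma(v,v')^p = W_v \oplus W_0 \oplus W_{v'}$$
into three copies of $k_F$. Here $W_0$ is the image of the torus, and $W_v$ is the image of the root subgroup fixing the end of the apartment beyond $v'$; we define $W_{v'}$ symmetrically. The decomposition does not depend on the apartment, since $\Gamma(v,v')$ permutes these transitively.

An element $t \in k_F^\times$ acts trivially on $W_0$, and by $t^{\pm 2}$ on $W_v$ and $W_{v'}$. Thus $W_v$ has no nonzero coinvariants. Neither does $\bigwedge_{\bbF_p}^2W_v$, since $0 < 2(p^a + p^b) < q - 1$ for $0 \leq a < b < f$. We deduce the following.
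\begin{itemize}
\item Every character of $G'(v,v')$ vanishes on $W_v$ and $W_{v'}$.
\item Call $\theta \in \HH^2(G'(v,v'))$ \emph{toral} if $W_v$ and $W_{v'}$ are orthogonal for $\theta|_{\Gamma(v,v')}$. If $\theta$ is toral, then $W_v$ and $W_{v'}$ lie in the radical of $\theta|_{\Gamma(v,v')}$.
\end{itemize}

\begin{lemma}\label{tripod}
Let $v,v',v''$ be vertices with $d(v,v'') \geq 4$. Put $\Gamma := \Gamma(v,v'')$ and $J := \Gamma \cap G'(v')$. Suppose $\theta \in \HH^2(J)$ is obtained by restriction from either
\begin{enumerate}[(a)]
\item the cup product of a character $\chi$ of $G'(v,v')$ and a character $\chi'$ of $G'(v',v'')$; or
\item a class in $\HH^2(G'(v',v''))$, assumed to be toral if $d(v',v'') \geq d(v,v'')$.
\end{enumerate}
Then $W_v$ or $W_{v''}$ lies in the radical of $\cores_J^\Gamma\theta$.
\end{lemma}

\begin{proof}
One of $d(v,v')$, $d(v',v'')$ is at least $2$, so $J$ is the intersection of $\Gamma$ with $\Gamma(v,v')$ or $\Gamma(v',v'')$. Thus $J$ is uniform, and Lemma \ref{radical} applies.

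Let $o$ be the median of $v,v',v''$, and let $i,j,k$ be its distances to these vertices. Choose three rays from $o$, with distinct first edges, containing $v$, $v'$ and $v''$ respectively. After conjugating, we may assume that $o$ is the class of $\cO^2$, and that the rays end at the lines spanned by $(0,1)$, $(1,1)$ and $(1,0)$. Then $\Gamma$ is the group \eqref{segment}. For $m \geq 1$, consider
$$S_m := \left\{\sm{t}{t^{-1} - t}{0}{t^{-1}} : t \in 1 + p^m\cO\right\}.$$
This group fixes the rays containing $v'$ and $v''$, as well as the first $m$ edges of the ray containing $v$. We have $S_{m + 1} = S_m^p$. If $i \geq 2$, then $S_i \subset J$, and the image of $S_i$ in $\Gamma/\Gamma^p$ is $W_v$. The group $S_i$ is the $i$-th congruence subgroup of the torus fixing the last two lines, so it is symmetric in $v'$ and $v''$. Hence its image in $\Gamma(v,v')/\Gamma(v,v')^p$ is also the subspace $W_v$.

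(a) By symmetry we may assume $i \geq 2$. The character $\chi$ kills $S_i$ because it kills $W_v$, and $\chi'$ kills $S_i$ because $S_{i - 1} \subset G'(v',v'')$. So $S_i$ lies in the radical of $\theta$, and $W_v$ lies in that of $\cores_J^\Gamma\theta$.

(b) Suppose first that $i \geq 2$, and let $v_1$ be the neighbor of $v$ in the direction of $o$. Since $d(v_1,v'') \geq 3$, the group $J_1 := \Gamma(v_1,v'') \cap G'(v')$ is uniform, as above. It contains $J$ and $S_{i - 1}$, and $\theta$ extends to it. As $S_i \subset J_1^p$, the group $S_i$ lies in the radical of $\theta$, and we conclude as in (a).

Suppose next that $i \leq 1$ and $j \geq i$. Then $k \geq 3$, and the given class is toral. We use the analog of $S_k$ in which $v$ and $v''$ are exchanged. It lies in $J$, and maps onto $W_{v''}$ both for $\Gamma$ and for $\Gamma(v',v'')$. It therefore lies in the radical of $\theta$, and $W_{v''}$ lies in that of $\cores_J^\Gamma\theta$.

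Finally, suppose $i = 1$ and $j = 0$. Then $J = \Gamma$, and the group $\sm{1}{p\cO}{0}{1}$ consists of $p$-th powers in $\Gamma(v',v'')$. Thus $W_v$ lies in the radical of $\theta$.
\end{proof}

\vspace{5pt}

\subsection{The spherical algebra}

Fix $\beta \in \Delta$, and let $G' \longrightarrow G$ be the associated homomorphism. The group $G$ acts on the tree of $G'$ through the corresponding factor $\textnormal{PGL}_2(F)$ of its adjoint group. We obtain a $G$-equivariant map $a \longmapsto v_a$ from $G/K$ to the set of vertices, such that the stabilizer of $a$ in $G'$ is $G'(v_a)$.

\begin{propn}\label{spherical}
Under the assumptions of this section, $E^*(K)$ is not finitely generated.
\end{propn}

\begin{proof}
For $m \geq 4$, let $D_m$ be the space of $h \in E^2(K)$ such that the pullback of $h(a,b)$ to $G'(v_a,v_b)$ is toral whenever $d(v_a,v_b) \geq m$. Every element of $E^2(K)$ is supported on finitely many orbits, and so lies in $D_m$ for large $m$.

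Suppose $d(v_a,v_b) \geq m$, and apply Lemma \ref{product} with $\Gamma = \Gamma(v_a,v_b)$. For a product of two elements of $E^1(K)$, each term is of the form considered in Lemma \ref{tripod}(a). For a product of an element of $D_m$ and an element of $E^0(K)$, each term is of the form considered in Lemma \ref{tripod}(b), after possibly exchanging $a$ and $b$. In every term $W_{v_a}$ and $W_{v_b}$ are therefore orthogonal. This gives
$$E^1(K)E^1(K) + E^0(K)D_mE^0(K) \subset D_m.$$
If $E^*(K)$ were finitely generated, we would then have $E^2(K) = D_m$ for some $m$.

On the other hand, the construction of $\overline{\theta}_0$ in Lemma \ref{killing} makes sense for $e = 1$, $\bM = \bT$ and $\beta' = \beta$. Inflating to $Q_n$ gives an element of $E^2(K)$ supported on $Kz^nK$. The vertices $v, v'$ attached to $K$ and $z^nK$ are at distance $n\langle\beta,\lambda\rangle$. For $n \geq 2$, the cocycles $\xi$ and $\eta$ reduce modulo $p$ to homomorphisms on $\Gamma(v,v')$, and the resulting pairing of $W_v \cong k_F$ with $W_{v'} \cong k_F$ is $(s,t) \longmapsto \pm\tau(st)$. This is nonzero, so the element does not lie in $D_m$ when $n \geq m$.
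\end{proof}

\vspace{10pt}

\section{Examples}\label{sec:examples}

It remains to treat the cases in which finite generation holds.

\vspace{5pt}

\subsection{Tori}\label{tori}

Suppose $\bG = \bT$, and let $K'$ be $T_1$ or $T_0$. Lemma \ref{product} gives
$$E^*(K') \cong C[T/K'] \otimes_C \HH^*(T_1).$$
The group $T/K'$ is finitely generated, and $T_1$ is a finite product of procyclic groups. Both factors are therefore finitely generated algebras.

Together with Corollary \ref{negative} and Proposition \ref{spherical}, this proves Theorem \ref{thmB}(a).

\vspace{5pt}

\subsection{Unramified groups with factors of rank one}

The following proposition, combined with Corollary \ref{negative}, proves Theorem \ref{thmA}. For $\SL_2$, $\textnormal{GL}_2$ and $\textnormal{PGL}_2$ it is due to Bodon \cite{bodon}; the general case requires only the K\"unneth formula in addition.

\begin{propn}
Suppose $e = 1$ and every irreducible component of $\Phi$ has rank one. Then $E^*(I_1)$ is finitely generated.
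\end{propn}

\begin{proof}
The group $\bG$ is the quotient of the product of a split torus $\mathbf{Z}$ and several copies of $\SL_2$ by a central subgroup of $2$-power order. This isogeny is bijective on root subgroups and on the pro-$p$ parts of the maximal tori. Therefore $I_1$ is the product of $Z_1 := I_1 \cap Z$ and of pro-$p$-Iwahori subgroups of $\SL_2(F)$. In particular it is torsion-free, and its open subgroups have finite-dimensional cohomology \cite{lazard, sw}. The building is a product of trees, and every stabilizer $G_{a,b}$ decomposes compatibly.

Double cosets of $I_1$ are indexed by $N_G(T)/T_1$, which carries a length function \cite{vigneras}. Let $A$ be the subalgebra generated by $\cH$ and the elements supported in length at most $1$. Up to multiplication by elements of length $0$, there are finitely many such double cosets. Since $\cH$ is finitely generated, so is $A$. We show that $A = E^*(I_1)$.

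Write a given $w$ as $w_1\cdots w_m$, where each $w_j$ has length at most $1$ and the lengths add. Put $a_j := w_1\cdots w_jI_1$. By the braid relations, $(a_0,\ldots,a_m)$ is the only sequence joining $a_0$ to $a_m$ with these relative positions. Lemma \ref{product} shows that a product of elements supported on the $w_j$ is supported on $w$, with value at $(a_0,a_m)$ the cup product of their values. It thus suffices to prove that the ring $\HH^*(G_{a_0,a_m})$ is generated by restrictions from the groups $G_{a_{j - 1},a_j}$.

By the K\"unneth formula we may treat each direct factor separately. There is nothing to prove for $Z_1$, or for a tree in which the gallery does not move. If it makes $k \geq 1$ steps in a tree, then the corresponding factor is conjugate to the group \eqref{segment} with $i = 1$. By \eqref{lazard}, its cohomology is generated by the characters given by the leading coefficients of the upper right entry, the diagonal, and the lower left entry. The first two kinds extend to the factor $G' \cap \sm{1 + p\cO}{p\cO}{p\cO}{1 + p\cO}$ attached to the step at one end of the gallery. The third kind extends to the factor $G' \cap \sm{1 + p\cO}{p^{2 - k}\cO}{p^k\cO}{1 + p\cO}$ attached to the step at the other end.
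\end{proof}

\vspace{5pt}

\subsection{Principal congruence subgroups}

We now let $\bG$ and $F$ be arbitrary.

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
Since $K$ normalizes $K_r$, the elements $\T_k$ for $k \in K/K_r$ are units of $E^*(K_r)$, and multiplication by them permutes the summands indexed by double cosets. By the Cartan decomposition, it suffices to generate the summands indexed by $t = \nu(\varpi)$ with $\nu$ a dominant cocharacter. The Iwahori decomposition of $K_r$ gives the usual relation $\T_{\nu(\varpi)}\T_{\nu'(\varpi)} = \T_{(\nu + \nu')(\varpi)}$ for dominant $\nu, \nu'$. The monoid of dominant cocharacters is finitely generated, and therefore so is $E^0(K_r)$.

The group $K_r \cap tK_rt^{-1}$ is uniform, with lattice $p^r(\fg_0 \cap \Ad(t)\fg_0)$. This lattice is the direct sum of its weight spaces, and each of these is a direct summand of $p^r\fg_0$ or of $p^r\Ad(t)\fg_0$. Hence every character of $K_r \cap tK_rt^{-1}$ is the sum of a character of $K_r$ and a character of $tK_rt^{-1}$. By \eqref{lazard} and Lemma \ref{product}, the summand indexed by $t$ is spanned by
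$$\HH^*(K_r)\cdot\T_t\cdot\HH^*(K_r),$$
where $\HH^*(K_r)$ is the summand indexed by the identity. Consequently $E^*(K_r)$ is generated by $E^0(K_r)$ and the finite-dimensional space $\HH^1(K_r)$.
\end{proof}

\end{document}
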